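\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFI}{\mathrm{ZFI}_{<}}
\newcommand{\ZFIs}{\mathrm{ZFI}_{<}^{\ast}}
\newcommand{\ZFIg}{\mathrm{ZFI}_{<}^{\mathrm{Good}}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\wo}{\vartriangleleft}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ov}{\overline}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\blfootnote}[1]{\begingroup\renewcommand\thefootnote{}%
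\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{Indiscernibles, Mahlo cardinals, and the tree property:\\
a short proof of Enayat's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enayat's theory $\ZFI$ describes a universe of sets that carries a global
well-ordering and a proper class of indiscernibles, both of which may occur
in separation and collection. We give a short, self-contained proof of his
characterization of its set-theoretic consequences.\medskip

\noindent\textbf{Theorem A.}~(Enayat) \textit{The following three theories
prove the same sentences of the language $\{=,\in\}$}:\medskip

\noindent$(i)$ $\ZFI$.\smallskip

\noindent$(ii)$ $\ZFC+\Lambda$, \textit{where the Levy scheme $\Lambda$
provides, for each $n$, an $n$-Mahlo cardinal $\kappa$ with
$\V_\kappa\prec_{\Sigma_n}\V$.}\smallskip

\noindent$(iii)$ $\GBC$ + ``Ord is weakly compact''.\medskip

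\noindent The proof is a cycle of three elementary arguments. It includes the
equivalence of $(ii)$ and $(iii)$, and it uses no end extensions,
satisfaction classes, or Ehrenfeucht--Mostowski models.
\end{abstract}

\blfootnote{\textit{Key Words}. Indiscernibles, Mahlo cardinal, tree
property, stationary reflection, G\"odel--Bernays class theory.}
\blfootnote{\textit{2020 Mathematics Subject Classification}. Primary: 03E55,
03C62; Secondary: 03E02, 03F25.}

\begin{center}\small
TABLE OF CONTENTS\medskip

\begin{tabular}{l}
1. INTRODUCTION\\
2. PRELIMINARIES\\
3. FROM THE TREE PROPERTY TO THE LEVY SCHEME\\
4. FROM THE LEVY SCHEME TO INDISCERNIBLES\\
5. FROM INDISCERNIBLES TO THE TREE PROPERTY\\
6. THE SET-THEORETIC CONTENT OF $\ZFI$\\
7. AN OPEN QUESTION
\end{tabular}
\end{center}

\heading{1.~INTRODUCTION}

\noindent This paper concerns the theory $\ZFI$ of \cite{ZFI}, in which a
proper class $I$ of ordinals is indiscernible over a globally well-ordered
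universe. Theorem A says that postulating such a class has the same effect on
sets as postulating the tree property for $\Ord$, and that this effect is
measured exactly by Mahlo cardinals of finite order. We prove it as Theorem
6.1, in the full form of \cite[Theorem 4.1]{ZFI}, which also covers a
weakening and a strengthening of $\ZFI$.\medskip

The existing proof is spread over \cite{NFU} and \cite{ZFI}, and it is still
the one outlined in the recent survey \cite[Exhibits II and III]{Survey}. It
has four parts. First, branches through trees of theories give
$\Sigma_n$-elementary end extensions of the universe, which are then modified
to have a least new ordinal (see also \cite{Powerlike,EH}). This yields both
$\Lambda$ and a full satisfaction class. Second, the method of Schmerl and
Shelah \cite{SS} leads from $\Lambda$ back to the class theory. Third,
indiscernibles are obtained from the satisfaction class by a partition
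relation with a nonstandard exponent. Fourth, the Skolem hull of the
indiscernibles is stretched to an end extension, and the subsets of the hull
coded there are shown to satisfy the class theory.\medskip

We replace all four parts by the following three steps.

\begin{itemize}
\item If a class $S$ of limit ordinals reflects at no regular cardinal, then
each initial segment of $S$ carries an injective function with
$f(\alpha)\in\V_\alpha$. These functions form an $\Ord$-tree, and a branch
shows that $S$ is nonstationary. So the tree property makes stationary
classes reflect, and $\Lambda$ follows.

\item Below an $n$-Mahlo cardinal, a coloring of $n$-tuples has a homogeneous
set that is cofinal in an inaccessible cardinal. This gives models of the
finite fragments of $\ZFI$.

\item In a model of $\ZFI$, take as classes the collections defined by a
formula evaluated at sufficiently large indiscernibles. One more
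indiscernible handles a quantifier, and two more produce a branch through a
tree.
\end{itemize}

Section 2 fixes the definitions, and Sections 3, 4 and 5 carry out the three
steps. Section 6 closes the cycle. It also derives the two other headline
results of \cite{ZFI}, Theorems B and C there, so that these too become
independent of satisfaction classes. Section 7 recalls a question that our
argument leaves open.\medskip

\textbf{History and Credits.}~Theorems 6.1, 6.2 and 6.3 are due to Enayat, and
the three lemmas below are known in substance. The function in Lemma 3.1 is
Todor\v{c}evi\'c's $\rho_0$, written with nested pairs. It comes from
\cite{Tod}, where Mahlo cardinals are characterized by the absence of special
Aronszajn trees. The existence of injective regressive functions on nowhere
stationary sets is folklore, and is close to the negative partition results
of \cite{Schmerl,HKS}. Lemma 4.1 is a form of Schmerl's positive partition
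theorem \cite{Schmerl}, proved by the usual elementary submodel argument for
the Erd\H{o}s--Rado theorem. Enayat makes the same descent, with ramification
trees, to obtain an interpretability result \cite[Theorem 5.5(b)]{ZFI}. Lemma
5.1 and its proof are essentially \cite[Theorem 3.2(d)]{ZFI}. Evaluation at
large indiscernibles occurs within the proof of \cite[Lemma 4.2]{ZFI} as a
description of coded sets, and bounding quantifiers by indiscernibles is a
device of Paris and Harrington \cite{PH}, used also in \cite[Theorem
4.1]{PAI}. The contribution of this paper is to show that Lemma 3.1 can do the
work of the end extensions, and that the class theory can be verified directly
over the given model of $\ZFI$.

\heading{2.~PRELIMINARIES}

We write $\wo$ for the global well-ordering and keep $<$ for the order of the
ordinals. Let $\LL=\{=,\in,\wo\}$. The increasing $n$-tuples from a class $X$
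of ordinals form $[X]^n$. Limit ordinals are nonzero.

\stmt{2.1.~Definition.}Let $I$ be a unary predicate.\smallskip

\noindent\textbf{(a)} $\ZFI$ has the following axioms.
\begin{itemize}
\item $\ZF$, with separation and collection for all formulae of
$\LL\cup\{I\}$.
\item GW: $\wo$ linearly orders the universe, and each nonempty set has a
$\wo$-least member.
\item Cof: $I$ is an unbounded class of ordinals.
\item For each $\LL$-formula $\chi(x_1,\dots,x_n)$, the sentence
$\mathrm{Indis}_\chi$:
$\forall\,\ov x,\ov y\in[I]^n\,(\chi(\ov x)\leftrightarrow\chi(\ov y))$.
\end{itemize}

\noindent\textbf{(b)} $\ZFIs$ is $\ZFI$ with separation restricted to
$\LL$-formulae. Collection is kept for all formulae.\smallskip

\noindent\textbf{(c)} $\ZFIg$ is $\ZFI$ together with the sentence $\psi$
saying that $(\V_\alpha,\in,\wo)\prec(\V_\beta,\in,\wo)$ for all
$\alpha<\beta$ in $I$.

\stmt{2.2.~Definition.}A cardinal is $0$-\textit{Mahlo} if it is (strongly)
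inaccessible. It is $(n+1)$-\textit{Mahlo} if it is inaccessible and the
$n$-Mahlo cardinals are stationary in it. The \textit{Levy scheme} is
$\Lambda=\{\lambda_n:n\in\omega\}$, where $\lambda_n$ says that
$\V_\kappa\prec_{\Sigma_n}\V$ for some $n$-Mahlo $\kappa$.

\stmt{2.3.~Definition.}A model of $\GBC$ is a pair $(\M,\XX)$, with
$\M\models\ZF$ and $\XX\subseteq\mathcal P(M)$, that satisfies the following:
whatever is first order definable from sets and classes is a class
(comprehension); a class meets a set in a set (separation); a class function
maps a set onto a set (replacement); and some class well-orders the universe
(global choice).

An $\Ord$-\textit{tree} is a class tree of height $\Ord$ all of whose levels
are sets. A \textit{branch} is a class that is a chain and meets every level.
The axiom ``Ord is weakly compact'', which we abbreviate as $\WC$, says that
every $\Ord$-tree has a branch. A class of ordinals is \textit{stationary} if
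it meets every club (closed unbounded) class.\medskip

Apart from completeness, compactness and the basic properties of clubs, the
proof of Theorem 6.1 uses only the following textbook facts (see \cite{Jech}).

\stmt{2.4.~Facts.}\textbf{(a)} (Reflection) For each $n$, $\ZF$ proves that
$\{\alpha:\V_\alpha\prec_{\Sigma_n}\V\}$ is club in $\Ord$.\smallskip

\noindent\textbf{(b)} ($\ZFC$) Let $\kappa$ be inaccessible, and let $\A$ be an
expansion of $(\V_\kappa,\in)$ by finitely many relations. Then $\A$ satisfies
$\ZF$ in its full language, and $\{\alpha<\kappa:\A_\alpha\prec\A\}$ is club in
$\kappa$, where $\A_\alpha$ is the restriction of $\A$ to $\V_\alpha$.

\heading{3.~FROM THE TREE PROPERTY TO THE LEVY SCHEME}

By a \textit{coding} of a set or class $A$ of limit ordinals we mean an
injective function $f$ with domain $A$ such that $f(\alpha)\in\V_\alpha$ for all
$\alpha\in A$.

\stmt{3.1.~Lemma.}($\ZFC$) \textit{Let $A$ be a set of limit ordinals such that
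$A\cap\kappa$ is nonstationary in $\kappa$ for every regular uncountable
$\kappa$. Then $A$ has a coding.}

\stmt{Proof.}We show by induction on $\gamma$ that $A\cap(\gamma+1)$ has a
coding $f_\gamma$. Choose such codings $f_\beta$ for all $\beta<\gamma$. There is
a cofinal $c\subseteq\gamma$ such that
\[
\otp(c\cap\alpha)<\alpha\quad\text{for all }\alpha\in A\cap\gamma. \tag{1}
\]
Indeed, if $\gamma\le\omega$, then $A\cap\gamma$ is empty and $c=\gamma$ will do.
If $\gamma=\beta+1$, take $c=\{\beta\}$. If $\gamma$ is a singular limit ordinal,
take $c$ of order type $\cf(\gamma)$ with $\min c>\cf(\gamma)$. If $\gamma$ is
regular and uncountable, take a club $c$ disjoint from $A$, so that
$c\cap\alpha$ is bounded in $\alpha$ for each $\alpha\in A\cap\gamma$.

For $\alpha\in A\cap\gamma$ let $\alpha'$ be the least member of $c$ with
$\alpha'\geq\alpha$, and put
\[
f_\gamma(\alpha)=\langle\,\otp(c\cap\alpha),\ f_{\alpha'}(\alpha)\,\rangle .
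\]
This pair is in $\V_\alpha$ by (1), since $\alpha$ is a limit. Its first
coordinate is the position of $\alpha'$ in $c$, and so determines $\alpha'$. Its
second coordinate then determines $\alpha$, since $f_{\alpha'}$ is injective.
Finally, if $\gamma\in A$, put $f_\gamma(\gamma)=\varnothing$, which is not an
ordered pair.\done

\stmt{3.2.~Theorem.}($\GBC+\WC$) \textit{If $S$ is a stationary class of limit
ordinals, then $S\cap\kappa$ is stationary in $\kappa$ for some regular
uncountable $\kappa$.}

\stmt{Proof.}Suppose not. Consider the pairs $\langle\gamma,f\rangle$ in which
$f$ is a coding of $S\cap\gamma$, and place $\langle\beta,g\rangle$ below
$\langle\gamma,f\rangle$ when $\beta<\gamma$ and $g\subseteq f$. Restrictions of
codings are codings, so this is a tree whose level $\gamma$ consists of the
pairs with first coordinate $\gamma$. That level is a set because
$f\subseteq\gamma\times\V_\gamma$, and it is nonempty by Lemma 3.1. By $\WC$
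there is a branch, and the union of the functions on it is a coding $F$ of $S$.

Since $F$ is injective, replacement lets us define $h:\Ord\to\Ord$ by
\[
h(\beta)=\sup\{\alpha\in S:F(\alpha)\in\V_\beta\}.
\]
The ordinals closed under $h$ form a club, so some $\alpha\in S$ is closed under
$h$. As $\alpha$ is a limit, $F(\alpha)\in\V_\beta$ for some $\beta<\alpha$. Then
$\alpha\le h(\beta)<\alpha$, a contradiction.\done

\stmt{3.3.~Corollary.}$\GBC+\WC\vdash\Lambda$.

\stmt{Proof.}Let $S_0$ be the class of uncountable strong limit cardinals, and
let $S_{n+1}$ be the class of $n$-Mahlo cardinals. We show, by induction on $n$
in the metatheory, that $\GBC+\WC$ proves that $S_n$ is stationary. The class
$S_0$ is club. Suppose that $S_n$ is stationary, and let $C$ be a club. Then
$S_n\cap C$ is stationary, so by Theorem 3.2 it is stationary in some regular
uncountable $\kappa$. This $\kappa$ is a limit of strong limit cardinals, hence
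inaccessible, and therefore $\kappa\in S_{n+1}$. Also $\kappa\in C$, since $C$
is closed. Thus $S_{n+1}$ is stationary.

In particular $S_{n+1}$ meets the club of Fact 2.4(a), which gives
$\lambda_n$.\done

\heading{4.~FROM THE LEVY SCHEME TO INDISCERNIBLES}

The next lemma spends one degree of Mahloness on each coordinate of a coloring.

\stmt{4.1.~Lemma.}($\ZFC$) \textit{Let $\kappa$ be $n$-Mahlo, let
$X\subseteq\kappa$ be unbounded, and let $F:[X]^n\to\omega$. Then there are an
inaccessible $\delta\le\kappa$ and a set $H\subseteq X\cap\delta$, unbounded in
$\delta$, such that $F$ is constant on $[H]^n$.}

\stmt{Proof.}For $n=0$ take $\delta=\kappa$ and $H=X$. Assume the lemma for
$n$, and let $\kappa$ be $(n+1)$-Mahlo and $F:[X]^{n+1}\to\omega$. Put
$\A=(\V_\kappa,\in,X,F)$. By Fact 2.4(b) there is an $n$-Mahlo $\mu<\kappa$ with
$\A_\mu\prec\A$. Fix $\gamma\in X$ above $\mu$. We choose an increasing sequence
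$\langle y_\xi:\xi<\mu\rangle$ in $X\cap\mu$ such that, with
$Y_\xi=\{y_\eta:\eta<\xi\}$,
\[
F(s,y_\xi)=F(s,\gamma)\quad\text{for all }s\in[Y_\xi]^n. \tag{2}
\]
At stage $\xi<\mu$ the set $Y_\xi$ is bounded in $\mu$, by regularity. Hence
$Y_\xi$ and the function $g$ on $[Y_\xi]^n$ given by $g(s)=F(s,\gamma)$ belong to
$\V_\mu$. The statement ``some $y\in X$ above all members of $Y_\xi$ has
$F(s,y)=g(s)$ for all $s\in[Y_\xi]^n$'' is witnessed in $\A$ by $\gamma$. So it
has a witness in $\A_\mu$, and we let $y_\xi$ be the least one.

Now apply the induction hypothesis to $\mu$, the set $Y_\mu$, and the coloring
$s\mapsto F(s,\gamma)$. For the resulting $\delta$ and $H$, (2) shows that $F$ is
constant on $[H]^{n+1}$.\done

\stmt{4.2.~Theorem.}\textit{Let $\varphi$ be a sentence of $\{=,\in\}$. If
$\ZFC+\Lambda+\varphi$ is consistent, then so is $\ZFIg+\varphi$.}

\stmt{Proof.}By compactness we may restrict the axioms $\mathrm{Indis}_\chi$ to
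a finite set $\Delta$ of formulae $\chi$. Choose $n$ so that $\varphi$ is
equivalent to a $\Sigma_n$-sentence and each member of $\Delta$ has at most $n$
free variables.

Work in a model of $\ZFC+\Lambda+\varphi$. Let $\kappa$ witness $\lambda_n$, let
$\wo$ be a well-ordering of $\V_\kappa$, and put $\A=(\V_\kappa,\in,\wo)$. Then
$\A\models\varphi$. Let $X$ be the club $\{\alpha<\kappa:\A_\alpha\prec\A\}$.
Color each $s\in[X]^n$ by the list of truth values in $\A$ of the formulae of
$\Delta$, each evaluated at the initial segment of $s$ of the appropriate
length. There are finitely many colors, so Lemma 4.1 gives $\delta$ and $H$.

Since $X$ is closed, $\delta\in X\cup\{\kappa\}$, and so $\A_\delta\preceq\A$.
Hence $(\A_\delta,H)$ satisfies $\varphi$. It satisfies $\mathrm{Indis}_\chi$ for
$\chi\in\Delta$, because $H$ is homogeneous and every shorter increasing tuple
from $H$ extends to one of length $n$. It satisfies $\ZF$ in the full language
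because $\delta$ is inaccessible, and it satisfies $\psi$ because
$H\subseteq X$. The axioms GW and Cof are clear. Viewed from outside the model
in which we have been working, $(\A_\delta,H)$ is the required structure.\done

\heading{5.~FROM INDISCERNIBLES TO THE TREE PROPERTY}

Throughout this section $(\M,\wo,I)$ is a model of $\ZFIs$, and all set-theoretic
notions are evaluated in it.

\begin{itemize}
\item The letters $i,j,k$ range over $I$, and $\ov j,\ov k$ range over
increasing tuples from $I$ of standard length. Inequalities such as
$i<\ov j<\ov k$ apply to all entries. ``For all large $\ov j$'' means ``for all
$\ov j$ above some ordinal''.
\end{itemize}

\stmt{5.1.~Lemma.}\textit{Let $\chi(x_1,\dots,x_m,\ov v)$ be an $\LL$-formula. If
$\ov a\in(\V_i)^m$, $i<\ov j$ and $i<\ov k$, then
$\chi(\ov a,\ov j)\leftrightarrow\chi(\ov a,\ov k)$.}

\stmt{Proof.}Fix $i$. For $\ov j>i$ let
$D(\ov j)=\{\ov a\in(\V_i)^m:\chi(\ov a,\ov j)\}$, which exists by separation for
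$\LL$. All values of $D$ lie in the set $\mathcal P((\V_i)^m)$. So by collection
there is an ordinal $\beta>i$ such that each value of $D$ is attained at a tuple
below $\beta$. Starting from any $\ov k>\beta$, we thus find $i<\ov j<\ov k$ with
$D(\ov j)=D(\ov k)$. This equation is an $\LL$-formula in $i,\ov j,\ov k$ with no
other parameters. By indiscernibility it holds whenever $i<\ov j<\ov k$. For
arbitrary $\ov j,\ov k>i$, compare each with a third tuple above both.\done

\stmt{5.2.~Definition.}Let $\chi(\ov x;\ov v)$ be an $\LL$-formula with parameters
from $M$, where $\ov v$ is a designated list of variables, which may be empty or
contain dummy variables. The \textit{limit} of $\chi$ is the relation
\[
R=\{\ov a:\chi(\ov a;\ov j)\text{ holds for all large }\ov j\}.
\]
Relations of this form are \textit{limit relations}, and $\XX$ is the family of
unary ones.\medskip

By Lemma 5.1, if $R$ is the limit of $\chi$, then
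\[
R(\ov a)\leftrightarrow\chi(\ov a;\ov j),\quad\text{provided that $i<\ov j$ and
$\V_i$ contains $\ov a$ and the parameters of $\chi$.} \tag{$\ast$}
\]

\stmt{5.3.~Theorem.}$(\M,\XX)\models\GBC+\WC$.

\stmt{Proof.}\textit{Comprehension.} Every relation definable with parameters in
$(\M,\wo)$ is a limit relation. By $(\ast)$, limit relations are closed under
Boolean operations, once the lists $\ov v$ are padded to a common length. They are
plainly closed under adding, permuting and identifying arguments. Now let
$R(\ov x,y)$ be the limit of $\chi(\ov x,y;\ov v)$, and fix $\ov a$. For all large
$i$ and all $\ov j>i$,
\[
\exists y\,R(\ov a,y)\ \longleftrightarrow\ \exists y\in\V_i\ R(\ov a,y)
\ \longleftrightarrow\ \exists y\in\V_i\ \chi(\ov a,y;\ov j).
\]
The first equivalence holds because a witness, if there is one, lies in $\V_i$ for
all large $i$. The second is $(\ast)$. So $\exists y\,R(\ov x,y)$ is the limit of
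the formula $\exists y\in\V_u\ \chi(\ov x,y;\ov v)$, with designated list
$(u,\ov v)$. It follows that every relation first order definable from limit
relations and set parameters is a limit relation.\medskip

\textit{The other axioms of $\GBC$.} By $(\ast)$, a member of $\XX$ agrees on any
given set with an $\LL$-formula with parameters, so separation holds. Members of
$\XX$ are definable in $(\M,\wo,I)$, so by collection the image of a set under a
class function is contained in a set. With comprehension and separation this gives
replacement. The relation $\wo$ gives global choice.\medskip

\textit{The axiom $\WC$.} Let $T$ be an $\Ord$-tree of $(\M,\XX)$, and let
$t_\alpha$ be the $\wo$-least node on level $\alpha$. By comprehension, the
relation $s\le_T t_\alpha$ between $s$ and $\alpha$ is the limit of some formula
$\chi(s,\alpha;\ov v)$. Let $B\in\XX$ be the limit of
\[
\chi'(s;u,u',\ov v):=\chi(s,u;\ov v),
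\]
in which $u'$ is a dummy variable. Given a set $a$, choose $k$ so that $\V_k$
contains $a$ and the parameters of $\chi$. Whenever $k<i<i'<\ov j$ and $s\in a$,
\[
s\in B\ \longleftrightarrow\ \chi(s,i;\ov j)\ \longleftrightarrow\ s\le_T t_i .
\]
Here the first equivalence is $(\ast)$ for $\chi'$ and $\V_k$, and the second is
$(\ast)$ for $\chi$ and $\V_{i'}$. In particular $B\subseteq T$. Now let $a$ be the
set of nodes of level at most $\alpha$, and take $i>\alpha$ as well. Then $B\cap a$
is a chain that meets every level up to $\alpha$. Since $\alpha$ is arbitrary, $B$
is a branch.\done

\stmt{5.4.~Remark.}Theorem 5.3 puts the classes on $\M$ itself, whereas
\cite[Lemma 4.2]{ZFI} puts them on the Skolem hull of $I$.

\heading{6.~THE SET-THEORETIC CONTENT OF $\mathbf{ZFI}_{<}$}

We can now assemble the main theorem, which contains Theorem A.

\stmt{6.1.~Theorem.}(Enayat \cite[Theorem 4.1]{ZFI}) \textit{For each sentence
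$\varphi$ of $\{=,\in\}$, conditions $(i)$--$(v)$ are equivalent.}\medskip

\noindent$(i)$ $\ZFIs\vdash\varphi$.\smallskip

\noindent$(ii)$ $\ZFI\vdash\varphi$.\smallskip

\noindent$(iii)$ $\ZFIg\vdash\varphi$.\smallskip

\noindent$(iv)$ $\ZFC+\Lambda\vdash\varphi$.\smallskip

\noindent$(v)$ $\GBC$ + ``Ord is weakly compact'' $\vdash\varphi$.

\stmt{Proof.}The first three theories increase, so
$(i)\Rightarrow(ii)\Rightarrow(iii)$. Theorem 4.2, applied to $\lnot\varphi$, gives
$(iii)\Rightarrow(iv)$. Corollary 3.3 gives $(iv)\Rightarrow(v)$. If $(v)$ holds,
then by Theorem 5.3 $\varphi$ is true in every model of $\ZFIs$, so $(i)$
holds.\done

This completes the proof of the main theorem. We add proofs of its two companions.
The first is Enayat's argument with the satisfaction class left out.

\stmt{6.2.~Theorem.}(Enayat \cite[Theorem B]{ZFI}) \textit{If $(\M,\wo,I)$ is an
$\omega$-model of $\ZFI$, then $0^{\#}$ exists in $\M$, and so
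$\M\models\V\ne\mathrm L$.}

\stmt{Proof.}In the model, let $\delta$ be the supremum of the first $\omega_1$
members of $I$. Suppose that $\ov a$ lies in $\V_\delta$ and
$\M\models\exists y\,\chi(\ov a,y)$. Take $i<j<\delta$ in $I$ with $\ov a$ in
$\V_i$. The formula $\exists y\in\V_k\ \chi(\ov a,y)$ holds for all large $k\in I$,
hence for $k=j$ by Lemma 5.1. By Tarski's test, $(\V_\delta,\in)^{\M}\prec\M$.
Thus $I\cap\delta$ is indiscernible over $\V_\delta$, and hence over
$\mathrm L_\delta$. All formulae of $\M$ are standard, so this is also true in the
sense of $\M$. Now apply in $\M$ Silver's theorem that $0^{\#}$ exists if some
$\mathrm L_\delta$, with $\delta$ a limit, has an uncountable set of indiscernibles
\cite[Corollary 18.18]{Jech}.\done

Below, $\Ord\to(\Ord)^n_m$ says that every class function from $[\Ord]^n$ to $m$
has an unbounded homogeneous class. As in \cite{ZFI}, the proof ends with
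G\"odel's second incompleteness theorem.

\stmt{6.3.~Theorem.}(Enayat \cite[Theorem C]{ZFI}) \textit{If $\GBC+\WC$ proves
$\forall m,n\in\omega\ (\Ord\to(\Ord)^n_m)$, then it is inconsistent.}

\stmt{Proof.}Add a unary predicate $P$ to $\LL$, and let $\ZFI(P)$ be the
corresponding version of $\ZFI$, with $P$ allowed in every scheme. Section 5 and
the construction in Theorem 4.2 apply unchanged to the larger language. For each
formula $\chi(x,p;\ov v)$ of $\LL\cup\{P\}$, let $\sigma_\chi$ be the following
first order sentence of $\LL\cup\{P,I\}$:
\begin{quote}
If $P$ is a function from $[\Ord]^n$ to $m$ for some $m,n\in\omega$, then for some
$p$ the limit of $\chi(x,p;\ov v)$ is an unbounded $P$-homogeneous class of
ordinals.
\end{quote}
By the hypothesis and Theorem 5.3, every model of $\ZFI(P)$ satisfies some
$\sigma_\chi$. By compactness, a finite $U\subseteq\ZFI(P)$ proves a finite
disjunction of such sentences. Let $r$ bound the arities of the formulae whose
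indiscernibility axioms are in $U$.

Argue in $\ZFC+\lambda_r$. Let $\kappa$ be $r$-Mahlo, and let
$\A=(\V_\kappa,\in,\wo)$ with $\wo$ a well-ordering. Given any finite set $\Delta$
of $\LL$-formulae, of arities at most $n$ say, let $P$ be the finite coloring of
$[\kappa]^n$ by their truth values in $\A$. The construction in Theorem 4.2,
applied to $(\A,P)$ and $U$, gives an inaccessible $\delta\le\kappa$ and a set $H$
such that $\A_\delta\preceq\A$ and $(\A_\delta,P\cap\V_\delta,H)\models U$. Some
$\sigma_\chi$ holds in this structure, so $P$ has a homogeneous set
$J\subseteq\delta$ that is unbounded in $\delta$. Then $(\A_\delta,J)$ is a model of
$\ZFI$ with indiscernibility restricted to $\Delta$. Since $\Delta$ was arbitrary,
$\ZFI$ is consistent.

Thus $\ZFC+\Lambda\vdash\mathrm{Con}(\ZFI)$. By Theorem 6.1, $\ZFI$ proves its own
consistency and is therefore inconsistent. By Theorem 6.1 again, so is
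$\GBC+\WC$.\done

\heading{7.~AN OPEN QUESTION}

Let ZFCI be the version of $\ZFI$ in the language $\{=,\in,I\}$ that has the axiom
of choice in place of GW.

\stmt{7.1.~Question.}(Enayat \cite[Question 7.1]{ZFI}) \textit{Is every
$\lambda_n$ a theorem of} ZFCI?

\begin{itemize}
\item The proof of Theorem 5.3 uses $\wo$ only for global choice and to select the
nodes $t_\alpha$. So the limit relations of a model of ZFCI still satisfy all
axioms of $\GBC$ except possibly global choice. A positive answer would follow if
they always included branches through the trees of codings in Theorem 3.2. We do
not know whether they do.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Powerlike} A.~Enayat, \textit{Power-like models of set theory},
J. Symbolic Logic 66 (2001), 1766--1782.

\bibitem{NFU} A.~Enayat, \textit{Automorphisms, Mahlo cardinals, and NFU}, in:
Nonstandard Models of Arithmetic and Set Theory, Contemp. Math. 361, Amer. Math.
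Soc., 2004, 37--59.

\bibitem{ZFI} A.~Enayat, \textit{Set theory with a proper class of
indiscernibles}, arXiv:2008.07706.

\bibitem{PAI} A.~Enayat, \textit{Indiscernibles and satisfaction classes in
arithmetic}, arXiv:2212.08411.

\bibitem{Survey} A.~Enayat, \textit{What David teaches Goliath: an inevitable
extension of ZFC}, arXiv:2610.19283.

\bibitem{EH} A.~Enayat and J.~D.~Hamkins, \textit{ZFC proves that the class of
ordinals is not weakly compact for definable classes}, arXiv:1610.02729.

\bibitem{HKS} A.~Hajnal, A.~Kanamori, and S.~Shelah, \textit{Regressive partition
relations for infinite cardinals}, Trans. Amer. Math. Soc. 299 (1987), 145--154.

\bibitem{Jech} T.~Jech, \textit{Set Theory}, third edition, Springer, 2003.

\bibitem{PH} J.~Paris and L.~Harrington, \textit{A mathematical incompleteness in
Peano arithmetic}, in: Handbook of Mathematical Logic, North-Holland, 1977,
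1133--1142.

\bibitem{Schmerl} J.~H.~Schmerl, \textit{A partition property characterizing
cardinals hyperinaccessible of finite type}, Trans. Amer. Math. Soc. 188 (1974),
281--291.

\bibitem{SS} J.~H.~Schmerl and S.~Shelah, \textit{On power-like models for
hyperinaccessible cardinals}, J. Symbolic Logic 37 (1972), 531--537.

\bibitem{Tod} S.~Todor\v{c}evi\'c, \textit{Partitioning pairs of countable
ordinals}, Acta Math. 159 (1987), 261--294.

\end{thebibliography}

\end{document}
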